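\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}

\title{The directed spanning forest on a perturbed lattice:\\ a short proof of coalescence and of convergence to the Brownian web}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghosh and Saha proved that the directed spanning forest on a uniformly perturbed lattice is a single tree in dimensions two and three, and that in dimension two its diffusive scaling limit is the Brownian web. We give a short proof of both theorems. One explicit local modification shows that a path has renewals, and that two paths which never merge must drift apart. Paths that stay apart are exactly independent, while independent paths come close infinitely often. No joint exploration process, Lyapunov function or dual forest is needed.
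\end{abstract}

\section{Introduction and main results}

A directed spanning forest (DSF) describes greedy routing in a spatial network: each node passes its traffic to the closest node lying further along a fixed direction. Most work on it takes the nodes to be a Poisson process. Ghosh and Saha \cite{GS20} considered a randomly perturbed lattice instead, where the nodes are more evenly spread and disjoint regions need not be independent. We give a simpler proof of their two main theorems.

\medskip\noindent\textbf{The model.}
Let $U_w$, $w\in\Z^d$, be independent and uniform on $[-1,1]^d$. Put $p_w=w+U_w$ and $V=\{p_w:w\in\Z^d\}$. For $x\in\R^d$, let $h(x)$ minimize $\|y-x\|_1$ over the points $y\in V$ with $y(d)>x(d)$. The perturbed DSF is the graph $G$ on $V$ with edges $\langle x,h(x)\rangle$, $x\in V$.

\begin{theorem}\label{thm:tree}
If $d\in\{2,3\}$, then $G$ is almost surely a single tree.
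\end{theorem}

The Poisson DSF was introduced by Baccelli and Bordenave \cite{BB07}, and Coupier and Tran \cite{CT13} proved that it is connected in the plane. Their argument, like the general dichotomy in \cite{G26}, relies on planarity. Dimension three was treated by Roy, Saha and Sarkar \cite{RSS16} for a discrete DSF, and by Garcia-Sanchez \cite{G25} for the Poisson DSF. Both papers, like \cite{GS20}, combine renewal times for a pair of paths with a Lyapunov function.

Now let $d=2$ and regard the second coordinate as time. Joining $x,h(x),h^2(x),\dots$ by line segments gives the graph of a function $\pi^x$. Let $\X=\{\pi^x:x\in V\}$, and let $\X_n(\gamma,\sigma)$ consist of the rescaled paths $t\mapsto\pi(n^2\gamma t)/(n\sigma)$, $\pi\in\X$. A bar denotes closure in the path space of Section~\ref{sec:web}.

\begin{theorem}\label{thm:web}
Let $d=2$. For suitable $\gamma,\sigma>0$, the sets $\overline{\X}_n(\gamma,\sigma)$ converge in distribution to the standard Brownian web.
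\end{theorem}

The same limit is known for Poisson trees \cite{FFW05}, for the discrete and Poisson DSF \cite{RSS16,CSST21,G25}, and for a drainage network on another perturbed lattice \cite{RSS23}. In \cite{GS20}, Theorem~\ref{thm:web} is deduced from a joint limit theorem for $G$ and a dual forest. We do not use or discuss the dual.

The proof in \cite{GS20} explores two paths together, keeps track of the regions known to be empty, and extracts a Markov chain of differences. This chain is then analysed separately for $d=2$ and $d=3$. Our proof of Theorem~\ref{thm:tree} treats both dimensions at once, in three steps.
\begin{enumerate}
\item At bounded cost, finitely many points can be rearranged into a \emph{roof} that catches the paths below it. Hence a single path has renewals, and two paths that never merge come within any given distance only finitely often.
\item Two \emph{independent} paths come within a bounded distance infinitely often, by the Cauchy--Schwarz inequality.
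\item As long as two paths stay apart, they are exactly independent. So steps 1 and 2 force them to merge.
\end{enumerate}
The same roof gives the density bound needed for Theorem~\ref{thm:web}.

Several ideas are borrowed. Producing renewals by confining points to small cells is taken from \cite{GS20}. Local modifications that force coalescence appear in the planar arguments of Licea and Newman \cite{LN96} and of \cite{CT13}. Comparison with independent paths is used in \cite{FFW05,RSS16}. The last-collision argument in step 2 is classical; see Halberstam and Hutchcroft \cite{HH20} for a recent use. In Section~\ref{sec:conv}, the optional stopping argument is in the spirit of Norris and Turner \cite{NT15}, and the pairing of nearby paths adapts Bramson and Griffeath \cite{BG80}. Excluding extra limit paths by a density bound follows \cite{NRS05,CSST21}. What we add is the roof, and the reduction to independent paths that replaces the Markov chain. Apart from textbook theorems, we quote only the two facts (W1) and (W2) below.

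Section~\ref{sec:web} recalls the Brownian web and is needed only for Theorem~\ref{thm:web}. Section~\ref{sec:roofs} defines roofs and states two propositions about them, which are proved in Section~\ref{sec:proofs}. Section~\ref{sec:renewal} studies paths at their renewals. Theorems~\ref{thm:tree} and~\ref{thm:web} are proved in Sections~\ref{sec:tree} and~\ref{sec:conv}.

\section{The Brownian web}\label{sec:web}

We use the setting of \cite{FINR04}. The space $\Pi$ consists of continuous paths $\pi$ with values in $[-\infty,\infty]$ and starting time $\sigma_\pi\in[-\infty,\infty]$, with the metric
\[
|\tanh\sigma_{\pi_1}-\tanh\sigma_{\pi_2}|\ \vee\ \sup_{t\in\R}
\frac{|\tanh\pi_1(t\vee\sigma_{\pi_1})-\tanh\pi_2(t\vee\sigma_{\pi_2})|}{1+|t|}.
\]
Its compact subsets, with the Hausdorff metric, form a Polish space $\mathcal H$. Two paths \emph{cross} if each is strictly to the right of the other at some time. \emph{Coalescing Brownian motions} are built one at a time: each new path is an independent standard Brownian motion until it meets an earlier path, which it then follows.
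\begin{itemize}
\item[(W1)] If $B^q$, $q\in\Q^2$, are coalescing Brownian motions, with $B^q$ started at the space-time point $q$, then their closure in $\Pi$ is almost surely compact and is a standard Brownian web \cite[Theorem 2.1]{FINR04}.
\item[(W2)] Let $\mathcal Y_n$ be random elements of $\mathcal H$ with non-crossing paths. Suppose there are paths $\pi_n^q\in\mathcal Y_n$, $q\in\Q^2$, whose finite subfamilies converge in distribution to coalescing Brownian motions from the points $q$. Then $(\mathcal Y_n)$ is tight \cite[Proposition B.2]{FINR04}; see also \cite[Proposition 6.4]{SSS17}.
\end{itemize}

Paths of $\X$ that meet coincide from then on, so they do not cross. Indeed, suppose the half-open edges $[x,h(x))$ and $[y,h(y))$ share a point. Then $h(x)$ and $h(y)$ are both higher than $x$ and $y$. The triangle inequality through the shared point gives
\[
\|x-h(y)\|_1+\|y-h(x)\|_1\le\|x-h(x)\|_1+\|y-h(y)\|_1 .
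\]
The minimizers are almost surely unique, so $h(x)=h(y)$. Also, only finitely many edges meet any bounded set, and none is horizontal. Hence $\overline{\X}_n\in\mathcal H$ by the Arzel\`a--Ascoli theorem.

\section{Paths, roofs and renewal sites}\label{sec:roofs}

Throughout, $d\in\{2,3\}$, and $c,C$ are positive constants that may change from line to line. We write $x=(\bar x,x(d))$ and call $x(d)$ the \emph{height} of $x$. Distances are measured in the supremum norm $|\cdot|$ unless stated otherwise.

Elements of $\Z^d$ are \emph{sites}. \emph{Row} $i$ is the set of sites of height $i$; the points of these sites have heights in $[i-1,i+1]$. \emph{Slab} $j$ is $\R^{d-1}\times[j,j+1)$. Let $\F_i$ be generated by the $U_w$ in rows at most $i$.

The \emph{path from} a site $u$ is $p_u,h(p_u),h^2(p_u),\dots$, and we also view it as a sequence of sites. A \emph{segment} is a nonempty finite initial piece of a path. Two paths \emph{merge} at their first common vertex, if there is one. Ties in the definition of $h$ on $V$ have probability zero; we break them by the lexicographic order of sites.

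Given $x$, the site of row $\lfloor x(d)\rfloor+2$ nearest to $x$ has its point higher than $x$ and within $\ell^1$ distance $6$ of $x$. This has three consequences that we use freely.
\begin{itemize}
\item We have $\|h(x)-x\|_1\le6$, and $h(x)$ is determined by the sites within distance $7$ of $x$.
\item The site following $w$ on a path is within distance $8$ of $w$.
\item That site is determined by the $U_{w'}$ with $|w'-w|\le8$.
\end{itemize}
Moreover, the path from $u$ depends only on the rows $\ge u(d)-1$, since lower rows have no point higher than $p_u$.

\begin{lemma}\label{lem:steps}
Let $\nu_u(t)$ count the vertices of height at most $u(d)+t$ on the path from $u$. For $t,m\ge1$ we have $\P(\nu_u(t)\ge m)\le(Ct)^m/m!$. In particular, heights along a path tend to infinity, and $\E\,\nu_u(t)^4\le Ct^4$.
\end{lemma}

\begin{proof}
There are at most $C^m$ choices for the first $m$ sites, which are distinct. For each choice, the $m$ heights are independent with densities at most $1/2$. They form an increasing sequence in $[u(d)-1,u(d)+t]$ with probability at most $t^m/m!$.
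\end{proof}

\begin{lemma}\label{lem:decouple}
Let $\Gamma$ be the set of sites on the paths from $u_1,\dots,u_k$, and let $v$ be a site. On an enlarged probability space there is a copy of the path from $v$ that is independent of these $k$ paths. Its sites agree with those of the true path from $v$ up to and including its first site within distance $16$ of $\Gamma$, and forever if there is no such site.
\end{lemma}

\begin{proof}
Let $A_n$ be the set of sites within distance $8$ of the first $n$ sites of the $k$ paths. Whether those sites take prescribed values is decided by the $U_w$ in the corresponding set $A_n$. So, given the first $n$ vertices of the $k$ paths, the $U_w$ with $w\notin A_n$ are still independent and uniform.

Replace $U$ on $A_n$ by a fixed independent copy $\tilde U$. The resulting field has the law of $U$ and is independent of those vertices. As $n\to\infty$ it converges coordinatewise to a field $U'$, which therefore has the law of $U$ and is independent of the $k$ paths. A site at distance more than $16$ from $\Gamma$ has the same successor in $U'$ as in $U$. Take the path from $v$ in $U'$.
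\end{proof}

We now describe the local modification. Fix an integer $L\ge3$ and put $\theta=1-1/L$ and $\kappa=1/(4L)$. To each site $w$ with $|\bar w|\le L$ and $w(d)\ge-1$ attach a \emph{node} $b_w$ and a \emph{target} $a_w$:
\[
b_w=\bigl(\theta\bar w,\ \max\{w(d)-1,0\}\bigr),\qquad
a_w=b_w+\frac{\kappa\,\mathbf 1_{\{w(d)\ge1\}}}{2(1+\|\bar w\|_1)}\,e_d .
\]
Thus rows $-1,0,1$ are all sent to height about $0$ and contracted horizontally, and each row $i\ge1$ is given a slight peak at its centre. The target lies in $w+[-1,1]^d$, and hence so does the \emph{cell}
\[
Q_w=(1-\epsilon)a_w+\epsilon\,(w+[-1,1]^d).
\]
Fix $\epsilon=\epsilon(L)>0$ so small that:
\begin{itemize}
\item[(a)] every point of $Q_w$ is within $\ell^1$ distance $\kappa$ of $b_w$;
\item[(b)] if $w(d)\ge1$, then $Q_w$ lies strictly above height $w(d)-1$, above all cells of lower rows, and above all cells $Q_{w'}$ of its own row with $\|\bar w'\|_1>\|\bar w\|_1$.
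\end{itemize}

\begin{definition}
Row $i$ is a \emph{roof over} $\bar z\in\Z^{d-1}$ if $p_w\in Q_{(\bar w-\bar z,1)}+(\bar z,i-1)$ for all $w$ in row $i$ with $|\bar w-\bar z|\le L$. The site $(\bar z,i)$ is its \emph{apex}.

A \emph{box with centre} $z\in\Z^d$ is a set $\Lambda=z+\{w:|\bar w|\le L,\ -1\le w(d)\le m\}$ with $m\ge1$. To \emph{move} a set $S\subset\Lambda$ is to replace $p_w$ by $(1-\epsilon)(z+a_{w-z})+\epsilon p_w$ for every $w\in S$.
\end{definition}

If all sites of $\Lambda$ in some row $i>z(d)$ are moved, that row becomes a roof over $\bar z$. For fixed $\Lambda$ and $S$, the move is an injective affine map that multiplies probabilities by $\epsilon^{d\,\#S}$. So, if each configuration in an event $A$ is sent into an event $B$ by some move from a given finite list, then
\begin{equation}\label{eq:energy}
\P(A)\le C\,\P(B),
\end{equation}
where $C$ depends only on $L$, the length of the list and the size of the boxes.

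\begin{definition}
Take $L=3$ and consider the path from $0$. A site $z$ in row $20n$, $n\ge1$, is a \emph{renewal site} if the rows $z(d)-11,\dots,z(d)$ are roofs over $\bar z$ and the path visits $z-10e_d$.
\end{definition}

\begin{proposition}\label{prop:renew}
There is $c>0$ such that for all $n\ge1$ and $B\in\F_{20(n-1)}$,
\[
\P\bigl(B\cap\{\text{row $20n$ contains a renewal site $z$ with $\bar z\ne0$}\}\bigr)\ge c\,\P(B).
\]
\end{proposition}

For sites $u,v,z$ and an integer $K\ge1$, let $N_z(K)$ be the event that the paths from $u$ and $v$ have disjoint segments that both end within distance $K$ of $z$. Let $M_z(K)$ be the event that these paths merge at a vertex within distance $K$ of $z$.

\begin{proposition}\label{prop:merge}
We have $\P(N_z(K))\le C_K\,\P(M_z(7K+3))$, with $C_K$ independent of $u,v,z$.
\end{proposition}

\section{Proofs of Propositions \ref{prop:renew} and \ref{prop:merge}}\label{sec:proofs}

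\subsection{Proofs of the propositions}

Both propositions follow from two deterministic lemmas, proved in Section~\ref{sec:lemmas}.

\begin{lemma}\label{lem:climb}
Suppose rows $i$ and $i+1$ are roofs over $\bar z$. Suppose also that no point $p_w$ of row $i-1$ with $|\bar w-\bar z|\le L$ is higher than the point of the apex $(\bar z,i)$. Then the successor of $(\bar z,i)$ is $(\bar z,i+1)$.
\end{lemma}

By (b), the second hypothesis holds when row $i-1$ is also a roof over $\bar z$. So after visiting $z-10e_d$, the path goes straight up to a renewal site $z$. Its step into $z$ crosses height $z(d)-3/2$, so each row contains at most one renewal site.

Call a point $x$ \emph{sheltered} by a box with centre $z$ if $x$ lies in slab $z(d)-1$ and $|\bar x-\bar z|\le L-2$.

\begin{lemma}\label{lem:roof}
Take one segment, or two disjoint segments, and a box $\Lambda$ with centre $z$. Move all sites of $\Lambda$ that are not on the segments, and consider the new paths from the same starting sites.
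\begin{itemize}
\item[(i)] If the end of every segment is sheltered, each new path reaches the site $z+e_d$.
\item[(ii)] Suppose $m=1$, there are two segments with ends $x_1,x_2$, the end $x_1$ is sheltered, and the segments contain at most one site of the top row of $\Lambda$. Then each new path reaches $x_2$ or a moved point of the top row.
\end{itemize}
In both cases, until this first happens, every step is an edge of one of the segments or ends at a site of $\Lambda$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:renew}]
Let $x$ be the first vertex of height at least $20n-19$ on the path from $0$. It lies in a slab $j$ with $20n-19\le j\le20n-14$. Fix $z$ in row $20n$, and suppose that $B$ occurs and $|\bar x-\bar z|\le1$.

Apply Lemma~\ref{lem:roof}(i) to the segment ending at $x$ and the box with centre $(\bar z,j+1)$ and rows $j,\dots,20n$. The segment lies below height $j+1$, so rows $j+2,\dots,20n$ become roofs over $\bar z$, and the new path reaches $(\bar z,j+2)$. The points of row $j+1$ of the box are on the segment or have been moved, so they are lower than the point of this apex. By Lemma~\ref{lem:climb} the path climbs through all the apexes, and $z$ is a renewal site.

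The move does not affect $B$, and there are boundedly many choices for $j$ and the moved set. So \eqref{eq:energy} gives
\[
\P\bigl(B\cap\{|\bar x-\bar z|\le1\}\bigr)\le C\,\P\bigl(B\cap\{z\text{ is a renewal site}\}\bigr).
\]
Sum over $\bar z\ne0$. The events on the left cover $B$ up to a null set, and those on the right are disjoint.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:merge}]
Let $N_z(K,g)$ be the event $N_z(K)$ with the extra requirement that the slab numbers of the two ends differ by at most $g$. Then $N_z(K)=N_z(K,2K)$ and $N_z(K,-1)=\emptyset$. It suffices to prove, for $g\ge0$,
\begin{equation}\label{eq:induct}
\P(N_z(K,g))\le C_K\,\P\bigl(N_z(K+3,g-1)\cup M_z(K+3)\bigr),
\end{equation}
and to apply this $2K+1$ times.

Take segments as in $N_z(K,g)$. Call their ends $x_1,x_2$, where $x_1$ is in slab $j$ and $x_2$ is in slab $j$ or higher. Let $\Lambda$ be the box with centre $(\bar z,j+1)$, $L=K+2$ and $m=1$. It shelters $x_1$, and all its points are within distance $K+3$ of $z$.

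If $x_2$ is in slab $j$, apply Lemma~\ref{lem:roof}(i). Both new paths reach the apex, and we stop them there.

Otherwise, cut the second segment at its first site in the top row of $\Lambda$, if there is one, and call the new end $x_2$. This end is still within distance $K+3$ of $z$ and in one of the slabs $j+1,\dots,j+g$. The first segment lies below height $j+1$, so it has no site in the top row. Apply Lemma~\ref{lem:roof}(ii), and stop each new path when it first reaches $x_2$ or a moved point of the top row. Both stopped paths end in slabs $j+1,\dots,j+g$. If they are disjoint, $N_z(K+3,g-1)$ occurs.

In all remaining cases the stopped paths intersect. We claim that their first common site $w$ is in $\Lambda$, so that $M_z(K+3)$ occurs. If not, each path either starts at $w$ or enters it by an edge of the old segments. These segments are disjoint, so at most one such edge enters $w$, and none does if $w$ is a starting site. Since $u\ne v$, both paths enter $w$ by the same edge. This contradicts the choice of $w$.

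There are boundedly many choices for $j$ and the moved set, so \eqref{eq:energy} gives \eqref{eq:induct}.
\end{proof}

\subsection{Proofs of the lemmas}\label{sec:lemmas}

In this subsection, distances are $\ell^1$ distances.

\begin{proof}[Proof of Lemma \ref{lem:climb}]
Let $x$ be the point of the apex $(\bar z,i)$. By (a), the point of $(\bar z,i+1)$ is within distance $1+2\kappa$ of $x$. By (b) and the hypothesis, any other point higher than $x$ is of one of three kinds:
\begin{itemize}
\item another point of the roof in row $i+1$, at distance at least $1+\theta-2\kappa$;
\item a point of a row $\ge i+2$, at distance at least $2-\kappa$;
\item a point $p_w$ with $|\bar w-\bar z|>L$, at distance at least $L-\kappa$.
\end{itemize}
All three bounds exceed $1+2\kappa$, because $4\kappa\le1/3<\theta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:roof}]
Take $z=0$, and let $\Lambda_1$ be the part of $\Lambda$ in rows $-1,0,1$. In case (i) the segments lie below height $0$. So in both cases at most one site of $\Lambda$ in row $1$ is unmoved, and in case (i) none is. We find the new successor of three kinds of points $x$.

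\emph{A vertex of a segment other than its end.} The old successor has not been moved, and it beats all other unmoved points. So the new successor is the old one or a moved point. It is not a moved point of a row $\ge2$. Such points exist only in case (i), where $x(d)<0$, and then by (a) the moved point of row $1$ in the same column is closer.

For the other two kinds, note that a point higher than $-1$ whose site is not in $\Lambda_1$ satisfies
\begin{equation}\label{eq:outside}
y(d)\ge1\qquad\text{or}\qquad|\bar y|\ge L .
\end{equation}

\emph{A sheltered end.} Here $-1\le x(d)<0$, and $\bar x$ is within distance $\theta$ of at least two of the points $\theta\bar w$, $|\bar w|\le L$. For $d=2$, take the endpoints of the grid interval containing $\bar x$. For $d=3$, take the nearer end of each diagonal of the grid square containing $\bar x$. So some moved point of row $1$, which is higher than $x$, is at distance at most $\theta+\kappa+|x(d)|<1+|x(d)|$. Every point satisfying \eqref{eq:outside} is at distance at least $1+|x(d)|$. Hence the site of the successor is in $\Lambda_1$.

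\emph{A moved point of row $-1$ or $0$, or, in case (i), a moved point of row $1$ other than the apex.} By (b) there is a higher moved point of row $1$ in the same column or an adjacent one; if $x$ is in row $1$, take a neighbour closer to the centre. Its distance from $x$ is at most $\theta+2\kappa=1-2\kappa$. Since $|x(d)|\le\kappa$ and $|\bar x|\le L-1+\kappa$, every point satisfying \eqref{eq:outside} is at distance at least $1-\kappa$. Again the site of the successor is in $\Lambda_1$.

Every site of $\Lambda_1$ is moved or lies on a segment. Therefore each new path stays in the finite union of $\Lambda_1$ and the segments, making only steps of the stated types, until it reaches a point named in (i) or (ii). It must reach one, since heights increase strictly.
\end{proof}

\section{Paths at renewal sites}\label{sec:renewal}

\subsection{A random walk for a single path}

Let $F_z$ be the event that rows $z(d)-1$ and $z(d)$ are roofs over $\bar z$, with $L=3$, and put $\P^*=\P(\,\cdot\mid F_0)$. Let $\zeta$ be the first renewal site of the path from $0$, and let $\nu$ be the number of steps taken to reach it.

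\begin{proposition}\label{prop:walk}
The path from $0$ almost surely has infinitely many renewal sites. The sequences of sites between consecutive ones, translated to start at $0$, are i.i.d.\ and independent of the piece up to $\zeta$. Their common law is the law under $\P^*$ of the piece up to $\zeta$. Moreover,
\[
\E^*\nu^2<\infty,\qquad \E^*|\zeta|^2<\infty,\qquad \E^*\bar\zeta=0,\qquad \P^*(\bar\zeta\ne0)>0 .
\]
\end{proposition}

\begin{proof}
Fix a sequence of sites from $0$ to $z$ and an integer $i$. Consider the event that the path begins with this sequence and that $z$ is its $i$th renewal site. This event has the form $A\cap F_z$ with $A\in\F_{z(d)-2}$. Indeed, the sites before $z-10e_d$ lie in rows at most $z(d)-10$, so their successors are decided by rows at most $z(d)-2$. The last ten steps are forced by Lemma~\ref{lem:climb}, and earlier renewals involve only lower roofs.

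The path from $z$ and its later renewal sites depend only on the rows $\ge z(d)-1$. Given $A\cap F_z$, these rows have their law under $\P(\,\cdot\mid F_z)$. So after each renewal the path starts afresh with law $\P^*$.

We have $\{\zeta(d)>20n\}\in\F_{20n}$ and $F_0\in\F_0$. Proposition~\ref{prop:renew} therefore bounds the probability of $\{\zeta(d)>20n\}$ by $(1-c)^n$, under both $\P$ and $\P^*$. It also gives $\P^*(\bar\zeta\ne0)\ge c$. Since $\P^*\le C\P$, Lemma~\ref{lem:steps} and the Cauchy--Schwarz inequality yield
\[
\E^*\nu^2\le\sum_{n\ge1}\E^*\bigl[\nu_0(20n)^2;\ \zeta(d)=20n\bigr]\le C\sum_{n\ge1}n^2(1-c)^{(n-1)/2}<\infty .
\]
Finally $|\zeta|\le8\nu$, and the construction is symmetric under $\bar x\mapsto-\bar x$.
\end{proof}

\subsection{Two independent paths}

Call two paths \emph{divergent} if, for every $K$, only finitely many pairs of sites, one from each path, are within distance $K$ of each other.

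\begin{proposition}\label{prop:indep}
Two independent paths, from any starting sites, are almost surely not divergent.
\end{proposition}

\begin{proof}
Let $S$ and $S'$ be independent random walks from $0$ whose steps have the law of $\zeta$ under $\P^*$. By Proposition~\ref{prop:walk}, the two paths contain random translates of the ranges of such walks. It suffices to show that these ranges have infinitely many common sites.

Heights increase strictly along $S$, so $\varphi(z):=\sum_i\P(S_i=z)$ is the probability that $S$ visits $z$. Let
\[
D_n=\{z\in\Z^d:\ n\le z(d)\le Cn,\ |\bar z|\le C\sqrt n\}.
\]
For $C$ large, the Markov and Chebyshev inequalities give $\P(S_i\in D_n)\ge1/2$ whenever $n\le i<2n$. As $d\le3$, we have $\#D_n=O(n^2)$. Hence
\[
\sum_{z\in D_n}\varphi(z)^2\ge\frac{(n/2)^2}{\#D_n}\ge c .
\]
Infinitely many of the sets $D_n$ are pairwise disjoint, so $\sum_z\varphi(z)^2=\infty$.

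Let $q$ be the probability that the ranges share only the site $0$. By the Markov property, $z$ is their highest common site with probability $q\,\varphi(z)^2$. Thus the ranges have a finite intersection with probability $q\sum_z\varphi(z)^2$. This is at most $1$, so $q=0$ and the probability is $0$.
\end{proof}

\section{Proof of Theorem \ref{thm:tree}}\label{sec:tree}

The graph $G$ has no cycle, since the lowest vertex of a cycle would have two outgoing edges. It remains to show that any two paths merge.

Fix $u$ and $v$. Their paths have at most one merging vertex, so Proposition~\ref{prop:merge} gives
\[
\sum_z\P(N_z(K))\le C_K\sum_z\P(M_z(7K+3))\le C_K(14K+7)^d .
\]
Almost surely, then, for each $K$ only finitely many of the events $N_z(K)$ occur. If the paths do not merge, all their segments are disjoint, so the paths are divergent. After discarding initial segments, we obtain sites $u',v'$ with the following property:
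\begin{quote}
the paths from $u'$ and $v'$ are divergent, and every site of one is at distance more than $16$ from every site of the other.
\end{quote}
Fix $u'$ and $v'$. On this event, the independent copy of the path from $v'$ given by Lemma~\ref{lem:decouple} has the same sites as the true path. So the copy and the path from $u'$ are divergent, which has probability zero by Proposition~\ref{prop:indep}. There are countably many choices of $u,v,u',v'$, and the theorem follows. \qed

\section{Convergence to the Brownian web}\label{sec:conv}

Let $d=2$, $\gamma=\E^*\zeta(2)$ and $\sigma^2=\E^*\zeta(1)^2$. Both constants are positive and finite. For $q=(a,s)\in\R^2$, let $\pi_n^q\in\X_n$ be the rescaled path from the site $(\lfloor n\sigma a\rfloor,\lfloor n^2\gamma s\rfloor)$.

\subsection{Finitely many paths}

By Proposition~\ref{prop:walk}, Donsker's theorem applies to the horizontal coordinates of the renewal sites, and the law of large numbers to their heights. Since $\E^*\nu^2<\infty$, the largest diameter of the first $O(n^2)$ pieces is $o(n)$ in probability. Hence $\pi_n^q$ converges in distribution to a standard Brownian motion from $q$.

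\begin{proposition}\label{prop:fdd}
For distinct $q_1,\dots,q_k$, the paths $(\pi_n^{q_1},\dots,\pi_n^{q_k})$ converge in distribution to coalescing Brownian motions.
\end{proposition}

\begin{proof}
Use Lemma~\ref{lem:decouple} to adjoin a copy of the last path that is independent of the others. Let $(B_1,\dots,B_k,W)$ be a subsequential limit of these $k+1$ paths. Then $W$ is a Brownian motion from $q_k$, independent of $B_1,\dots,B_{k-1}$. Also $B_k=W$ until $W$ first meets one of $B_1,\dots,B_{k-1}$: on any earlier compact time interval, the unscaled copy stays at distance of order at least $n$ from the other paths. By induction on $k$, it remains to show that two limit paths stay together once they meet.

So let $k=2$, with starting times $s_1\le s_2$. Put $D=B_2-B_1$ on $[s_2,\infty)$, let $\tau$ be its first zero, and let $\xi=\operatorname{sgn}D(s_2)$. The sign $\xi$ is almost surely nonzero and is a function of $B_1(s_2)$. The paths do not cross, so $\xi D\ge0$.

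For $t<s_2$ and $n$ large, $\pi_n^{q_1}(t)$ and $\pi_n^{q_2}$ depend on disjoint sets of rows. By continuity, $B_2$ is independent of $\xi$. The increments of $B_1$ after $s_2$ are also independent of $\xi$. So for $t\ge s_2$,
\[
\E[\xi D(t)]=\E|D(s_2)| .
\]
On the other hand, optional stopping for the independent pair $B_1,W$ gives
\[
\E[\xi D(t);\ \tau>t]=\E[\xi\,(W-B_1)(t\wedge\tau)]=\E|D(s_2)| .
\]
Subtracting, $D(t)=0$ almost surely on $\{\tau\le t\}$. Continuity finishes the proof.
\end{proof}

\subsection{The density of paths}

For an integer $t\ge0$, put
\[
\Xi_t=\{\pi(t):\pi\in\X,\ \sigma_\pi\le0\},\qquad \rho(t)=\E\,\#(\Xi_t\cap[0,1)).
\]
The set $\Xi_t$ is $\F_{t+7}$-measurable and has at most $C$ points in any unit interval. It is nonempty and its law is invariant under integer shifts, so it is almost surely unbounded in both directions.

\begin{proposition}\label{prop:density}
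We have $\rho(t)\le C/\sqrt t$ for $t\ge1$.
\end{proposition}

\begin{proof}
\emph{Step 1.} We show that for large integers $\ell$, the paths from $(0,0)$ and $(3\ell,0)$ merge by time $2\ell^2-10$ with probability at least $c$.

By the invariance principle above, the first path and the independent copy of the second cross before time $\ell^2$ with probability at least $c$. In that case they have sites within distance $16$ of each other in rows at most $\ell^2+1$. By Lemma~\ref{lem:decouple}, the true paths then have vertices within distance $17$ of some site $z$ with $z(2)\le\ell^2+1$. So either they merge by time $\ell^2+18$, or $N_z(17)$ occurs for such a $z$. Summing Proposition~\ref{prop:merge} over these $z$ gives
\[
c\le C\,\P(\text{the paths merge by time }\ell^2+C),
\]
which proves the claim.

\emph{Step 2.} For $x\in\Xi_s$, let $x^+$ be the next point of $\Xi_s$ to the right. Say that $x$ \emph{survives} to time $t\ge s$ if the paths through $(x,s)$ and $(x^+,s)$ have not met by time $t$. Then
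\begin{equation}\label{eq:transport}
\E\sum_{x\in\Xi_s\cap[0,1)}(x^+-x)=1,\qquad
\rho(t)=\E\,\#\{x\in\Xi_s\cap[0,1):x\text{ survives to time }t\}.
\end{equation}
Both identities are instances of mass transport on $\Z$, that is, of $\sum_k\E f(0,k)=\sum_k\E f(k,0)$ for $f\ge0$ with shift-invariant means. The first holds because the intervals $[x,x^+)$ partition $\R$. The second holds because each point of $\Xi_t$ is reached from exactly one surviving $x$, the rightmost point of $\Xi_s$ that leads to it. In particular, $\rho$ is nonincreasing.

Fix a large $\ell$. Let $F$ be the event that the paths from $(-\ell,s+10)$ and $(2\ell,s+10)$ merge by time $s+2\ell^2$. It depends on rows $\ge s+9$, so it is independent of $\Xi_s$, and $\P(F)\ge c$ by Step~1.

Let $H$ be the event that every path from a site within distance $7$ of $[-\ell,2\ell]\times[s,s+11]$ has fewer than $\ell/30$ vertices of height at most $s+11$. Lemma~\ref{lem:steps} gives $\P(H^c)\le C/\ell$. On $H$, each of these paths stays within horizontal distance $1+\ell/5$ of its starting site until time $s+11$.

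Suppose $x\in\Xi_s\cap[0,1)$ and $x^+-x\le\ell$. On $H$, the paths through $(x,s)$ and $(x^+,s)$ lie between the two paths defining $F$ at time $s+11$. So on $F\cap H$, the point $x$ does not survive to time $s+2\ell^2$. By \eqref{eq:transport}, the expected number of $x\in\Xi_s\cap[0,1)$ with $x^+-x>\ell$ is at most $1/\ell$. Therefore
\begin{equation}\label{eq:recursion}
\rho(s+2\ell^2)\le\frac1\ell+\P(F^c)\rho(s)+C\,\P(H^c)\le(1-c)\rho(s)+\frac C\ell .
\end{equation}
Since $\rho$ is bounded, the final bound holds for all $\ell\ge1$ after enlarging $C$.

\emph{Step 3.} Choose $\lambda>1$ with $(1-c)\lambda<1$, and put $t_k=2\sum_{i=1}^k\lceil\lambda^i\rceil^2$. By \eqref{eq:recursion},
\[
\lambda^k\rho(t_k)\le(1-c)\lambda\cdot\lambda^{k-1}\rho(t_{k-1})+C,
\]
so $\lambda^k\rho(t_k)$ is bounded. As $t_k\le C\lambda^{2k}$ and $\rho$ is nonincreasing, the proposition follows.
\end{proof}

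\subsection{Proof of Theorem \ref{thm:web}}

By (W2) and Proposition~\ref{prop:fdd}, the sequence $(\overline\X_n,(\pi_n^q)_{q\in\Q^2})$ is tight. Let $(\mathcal Z,(B^q)_{q\in\Q^2})$ be a subsequential limit. By Skorokhod's theorem we may assume almost sure convergence. The paths of $\mathcal Z$ do not cross, and by (W1) the closure $\W$ of $\{B^q\}$ is a Brownian web contained in $\mathcal Z$. We must show that $\mathcal Z\subset\W$.

Fix rationals $s$ and $\delta>0$. For rationals $a<b$, let $J$ be the event that some $\pi\in\mathcal Z$ has $\sigma_\pi<s-\delta$ and $\pi(s)\in(a,b)$. Put $D=B^{(b,s)}(s+\delta)-B^{(a,s)}(s+\delta)$. Call $(a,b)$ \emph{bad} if $J$ occurs and $D>0$.

Define $J_n$ like $J$, using $\overline\X_n$ and evaluating paths at the time $(\lfloor n^2\gamma s\rfloor-10)/(n^2\gamma)$ instead of $s$. Define $D_n$ like $D$, using $\pi_n^{(a,s)}$ and $\pi_n^{(b,s)}$. Then $J_n$ and $D_n$ are independent, as they depend on disjoint sets of rows. Proposition~\ref{prop:density} gives $\limsup_n\P(J_n)\le C(b-a)/\sqrt\delta$. For $\eta>0$, on $J\cap\{D>\eta\}$ the event $J_n\cap\{D_n>\eta\}$ occurs for all large $n$. Applying Fatou's lemma and letting $\eta\downarrow0$, we get
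\[
\P\bigl((a,b)\text{ is bad}\bigr)\le\frac{C(b-a)}{\sqrt\delta}\,\P(D>0)\le\frac{C(b-a)^2}{\delta}.
\]
Cover $[-m,m]$ by $O(mk)$ open rational intervals of length $1/k$. The probability that one of them is bad tends to $0$ as $k\to\infty$. So almost surely, for all rational $s$ and $\delta>0$, every real number lies in an interval that is not bad.

Now take $\pi\in\mathcal Z$ and a rational $s>\sigma_\pi$. Suppose first that $\pi(s)$ is finite. For each small rational $\delta>0$, choose an interval $(a,b)\ni\pi(s)$ that is not bad. Then $\pi$ is squeezed between $B^{(a,s)}$ and $B^{(b,s)}$, which have met by time $s+\delta$. So from time $s+\delta$ on, $\pi$ agrees with a path of $\W$ started at time $s$. Letting $\delta\downarrow0$ and using the compactness of $\W$, we find that the restriction of $\pi$ to $[s,\infty]$ belongs to $\W$.

If $\pi(s)=\pm\infty$, the non-crossing property shows that this restriction is the limit of $B^{(a,s)}$ as $a\to\pm\infty$, so it again belongs to $\W$. Letting $s\downarrow\sigma_\pi$ gives $\pi\in\W$. The trivial path with starting time $+\infty$ also lies in $\W$. Hence $\mathcal Z=\W$. \qed

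\end{document}
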